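\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[On Gasparis's projection theorem]
{On Gasparis's projection theorem for \(L_1\)-preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(X\) be a real \(L_1\)-predual and let \(Y\) be the norm-closed
span of countably many extreme points of \(B_{X^*}\). Gasparis proved
that if \(Y\) is \(w^*\)-closed, then it is the range of a
\(w^*\)-continuous contractive projection. A short proof is given
which uses only Hahn--Banach separation and truncation in
\(L_\infty\). It builds a complement for the annihilator of \(Y\) in
\(X\) one vector at a time.

Gasparis's second theorem, on differences of basis vectors in the dual
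of an \(\ell_1\)-predual, is then deduced from the first by passing to
a subspace of finite codimension.
\end{abstract}
\maketitle

\section{Introduction} \label{S:1}
An \(L_1\)-predual is a real Banach space whose dual is isometric to a
space \(L_1(\mu)\). The class includes the \(C(K)\)-spaces, and two
classical theorems locate such spaces inside every separable
infinite-dimensional member \(X\) of it. Zippin \cite{Z} found a
contractively complemented isometric copy of \(c_0\) in \(X\) (see
\cite{Z2} for a shorter proof). For non-separable \(X^*\), Lazar and
Lindenstrauss \cite{LL} found one of \(C(\Delta)\), where \(\Delta\)
is the Cantor set. Gasparis \cite{G} gave a common approach to the two
theorems. The purpose of this note is to simplify the proof of his
main result, Theorem 1.1 of \cite{G}.

\begin{Thm} \label{T:1}
Suppose that \(X\) is an \(L_1\)-predual, that
\(K \subset \mathrm{ext}(B_{X^*})\) is countable and disjoint from
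\(-K\), and that \(Y\) is the norm closure of the span of \(K\). If
\(Y\) is \(w^*\)-closed, then it is the range of a \(w^*\)-continuous
contractive projection on \(X^*\).
\end{Thm}

The space \(X\) need not be separable. A more general statement
appears without proof in \cite{LL}; its history is discussed in
\cite{G}. For a recent application see Section 4 of \cite{CMP}.

We know of two earlier ways to prove Theorem \ref{T:1}. In \cite{G},
local reflexivity gives a perturbation theorem for systems of
operators into \(\ell_1^k\). That theorem produces an almost commuting
sequence of finite-rank projections, and a cluster point of the
sequence is shown to be \(w^*\)-continuous by the Krein--\v{S}mulian
theorem. Alternatively, the annihilator \(J\) of \(Y\) in \(X\) is an
\(M\)-ideal, and \(X/J\) is separable with the metric approximation
property. One may therefore quote the lifting theorem of Ando \cite{A}
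and Choi and Effros \cite{CE}. The work then lies in the proof of that
theorem (\cite{HWW}, Section II.2), which uses \(M\)-ideals in spaces
of operators, the identity \(L(F,X)^{**}=L(F,X^{**})\) for
finite-dimensional \(F\), and a sequence of partial liftings, each
perturbed at the next step.

The proof below needs no approximation of operators. Enumerate \(K\)
as \((e_n^*)\). We construct subspaces
\(E_1 \subset E_2 \subset \cdots\) of \(X\) such that
\(e_1^*, \dots, e_n^*\) are the coordinates of an isometry from
\(E_n\) onto \(\ell_\infty^n\) (Theorem \ref{T:2}). To pass from
\(E_{n-1}\) to \(E_n\) we need a single vector, subject to one norm
inequality for each vertex of the cube. In \(X^{**}\) the signed
indicator of an atom satisfies these inequalities, and a truncation
argument gives a solution in \(X\). The closure \(E\) of
\(\bigcup_n E_n\) then satisfies \(X=E \oplus J\), and the adjoint of
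the projection onto \(E\) is the projection we want.

The ingredients are classical. Chains of \(\ell_\infty^n\)-subspaces
go back to Michael and Pe{\l}czy\'nski \cite{MP} and to Lazar and
Lindenstrauss \cite{Ll}, and lengthening a chain by one vector is a
familiar device in the theory of representing matrices \cite{LL},
\cite{Lu}. Zippin \cite{Z} showed that the coordinate functionals of a
chain with dense union are extreme points of \(B_{X^*}\) (see also
Section 2.1 of \cite{CMP}). Our contribution is to prescribe the
functionals first, and to observe that the resulting chain proves
Theorem \ref{T:1} directly. In \cite{G} the deduction runs the other
way: such a chain is obtained at the end, for \(X^*=\ell_1\), from
infinite products of the almost commuting projections.

We also recover Corollary 1.2 of \cite{G}.

\begin{Cor} \label{C:1}
If \(X\) is an \(L_1\)-predual and \(K \subset \mathrm{ext}(B_{X^*})\)
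is countable, \(w^*\)-compact and disjoint from \(-K\), then \(C(K)\)
is isometric to the range of a contractive projection on \(X\).
\end{Cor}

Theorem 1.4 of \cite{G} is proved there by a second, longer induction.
We reduce it to Theorem \ref{T:1}, in the following slightly more
precise form.

\begin{Thm} \label{T:3}
Suppose that \(X^*=\ell_1\) isometrically, with unit vector basis
\((e_n^*)\). Then every \(w^*\)-convergent subsequence of \((e_n^*)\)
has a tail \((e_{m_n}^*)\) for which there is a \(w^*\)-continuous
contractive projection of \(X^*\) onto the closed span of
\((e_{m_{2n}}^*-e_{m_{2n-1}}^*)\). It is the adjoint of a projection
of \(X\) onto an isometric copy of \(c_0\).
\end{Thm}

Such subsequences exist because \(X\) is separable. The theorems of
Zippin and of Lazar and Lindenstrauss follow from Corollary \ref{C:1}
and Theorem \ref{T:3} as in \cite{G}, and we do not repeat those
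deductions.

\section{Preliminaries} \label{S:2}
Scalars are real, as in \cite{G}. We write \(B_X\) for the closed unit
ball of \(X\) and \([S]\) for the norm-closed span of a set \(S\). The
annihilator of \(J \subset X\) in \(X^*\) is \(J^\perp\), and that of
\(Y \subset X^*\) in \(X\) is \(Y_\perp\). We regard \(X\) as a
subspace of \(X^{**}\).

Let \(X^*=L_1(\mu)\). Since every \(L_1\)-space is an \(\ell_1\)-sum
of \(L_1\)-spaces of finite measures, we may choose \(\mu\) so that
\(X^{**}=L_\infty(\mu)\). An extreme point of \(B_{X^*}\) has the form
\(e^*=\sigma \chi_A/\mu(A)\), where \(\sigma=\pm 1\) and \(A\) is an
atom of finite measure, which we call the atom of \(e^*\). Measurable
functions are almost everywhere constant on \(A\), so
\begin{equation} \label{E:1}
\xi=\sigma\, \xi(e^*) \text{ almost everywhere on } A,
\quad \text{for every } \xi \in X^{**}.
\end{equation}
Extreme points which are neither equal nor opposite have essentially
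disjoint atoms. Hence, if \((e_n^*)\) lists the set \(K\) of Theorem
\ref{T:1} without repetition, then \([K]\) consists of the sums
\(\sum_n a_n e_n^*\) with \(\sum_n |a_n|<\infty\), and
\(\|\sum_n a_n e_n^*\|=\sum_n |a_n|\).

We need a standard variant of Helly's lemma, and include its proof
(compare the proof of Theorem I.2.2 in \cite{HWW}).

\begin{Lem} \label{L:1}
Let \(X\) be a Banach space, \(f_1, \dots, f_n \in X^*\) and
\(c_1, \dots, c_m \in X\). Suppose that \(\xi \in X^{**}\) satisfies
\(\|\xi-c_i\| \leq r_i\) for \(i \leq m\). Then for every
\(\epsilon>0\) there is \(x \in X\) with \(f_j(x)=\xi(f_j)\) for
\(j \leq n\) and \(\|x-c_i\|<r_i+\epsilon\) for \(i \leq m\).
\end{Lem}

\begin{proof}
By linear algebra, some vector of \(X\) agrees with \(\xi\) on
\(f_1, \dots, f_n\). Subtracting it from \(\xi\) and from each
\(c_i\), we may assume that \(\xi(f_j)=0\) for all \(j\). If the
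assertion fails, the product of the open balls with centers \(c_i\)
and radii \(r_i+\epsilon\) misses the subspace
\(\{(x, \dots, x) : x \in \bigcap_j \ker f_j\}\) of \(X^m\). So some
non-zero functional \((g_1, \dots, g_m)\) on \(X^m\) vanishes on the
subspace and is positive on the product. The first property gives
\(\sum_i g_i \in [f_1, \dots, f_n]\), whence \(\sum_i \xi(g_i)=0\).
The second now gives the contradiction
\[
\sum_i (r_i+\epsilon)\|g_i\| \leq \sum_i g_i(c_i)
=\sum_i (c_i-\xi)(g_i) \leq \sum_i r_i\|g_i\|. \qedhere
\]
\end{proof}

\section{A construction of nested \(\ell_\infty^n\)-subspaces}
\label{S:3}
In this section we build the chain described in the introduction. No
\(w^*\)-closedness is assumed.

\begin{Thm} \label{T:2}
Let \(X\) be an \(L_1\)-predual and let \((e_n^*)\) be a finite or
infinite linearly independent sequence in \(\mathrm{ext}(B_{X^*})\).
Put \(R_nx=(e_1^*(x), \dots, e_n^*(x))\) for \(x \in X\). Then there
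are subspaces \(E_1 \subset E_2 \subset \cdots\) of \(X\) such that
\(R_n\) maps \(E_n\) isometrically onto \(\ell_\infty^n\) for each
\(n\).
\end{Thm}

We first remove the \(\epsilon\) from Lemma \ref{L:1} when \(X\) is an
\(L_1\)-predual and the functionals are extreme. The resulting
statement is an elementary special case of the separation theorem in
Section 2 of \cite{LL}. We prove it directly, by the method of
adjoining a small ball used by Aronszajn and Panitchpakdi \cite{AP}
and Lindenstrauss \cite{L}.

\begin{Prop} \label{P:1}
Let \(X\) be an \(L_1\)-predual,
\(e_1^*, \dots, e_n^* \in \mathrm{ext}(B_{X^*})\) and
\(c_1, \dots, c_m \in X\). Suppose that \(\xi \in X^{**}\) satisfies
\(\|\xi-c_i\| \leq r_i\) for \(i \leq m\). Then there is \(x \in X\)
with \(e_j^*(x)=\xi(e_j^*)\) for \(j \leq n\) and
\(\|x-c_i\| \leq r_i\) for \(i \leq m\).
\end{Prop}

\begin{proof}
Call \(x \in X\) an \(\epsilon\)-{\em solution} if
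\(e_j^*(x)=\xi(e_j^*)\) for all \(j\) and
\(\|x-c_i\| \leq r_i+\epsilon\) for all \(i\). Lemma \ref{L:1} gives a
\(1\)-solution. Given an \(\epsilon\)-solution \(x\), truncate \(\xi\)
in \(L_\infty(\mu)\) by setting
\[
\eta=\max\{x-\epsilon, \, \min\{\xi, \, x+\epsilon\}\}.
\]
Then \(\|\eta-x\| \leq \epsilon\). Both \(\xi\) and \(x-\epsilon\) are
at most \(c_i+r_i\), and both \(\xi\) and \(x+\epsilon\) are at least
\(c_i-r_i\), so \(\|\eta-c_i\| \leq r_i\). On the atom of \(e_j^*\) we
have \(x=\xi\) by \eqref{E:1}, so \(\eta(e_j^*)=\xi(e_j^*)\).

Apply Lemma \ref{L:1} to \(\eta\), with error \(\epsilon/2\), adding
the ball of center \(x\) and radius \(\epsilon\) to the given ones. We
get an \(\epsilon/2\)-solution within \(3\epsilon/2\) of \(x\).
Repeating this yields a Cauchy sequence of \(2^{-k}\)-solutions,
\(k=0,1,\dots\), whose limit is the required vector.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:2}}]
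Start with \(E_0=\{0\}\), and suppose that \(E_{n-1}\) has been
constructed. For each vertex \(\theta \in \{-1,1\}^n\), let
\(y_\theta\) be the vector of \(B_{E_{n-1}}\) with
\(e_j^*(y_\theta)=\theta_j\) for \(j<n\), and put
\(t_\theta=\theta_n-e_n^*(y_\theta)\).

Write \(e_n^*=\sigma\chi_A/\mu(A)\) and let
\(\xi=\sigma\chi_A \in X^{**}\). Thus \(\xi(e_n^*)=1\) and
\(\xi(e_j^*)=0\) for \(j<n\). The function \(y_\theta+t_\theta\xi\)
equals \(y_\theta\) off \(A\), and by \eqref{E:1} it equals
\(\sigma\theta_n\) on \(A\). Hence \(\|y_\theta+t_\theta\xi\| \leq 1\).
For \(t_\theta \neq 0\) this says that \(\xi\) lies in the ball with
center \(-y_\theta/t_\theta \in X\) and radius \(1/|t_\theta|\); for
\(t_\theta=0\) it places no condition on \(\xi\). Proposition
\ref{P:1} therefore gives \(x \in X\) such that
\[
R_nx=(0, \dots, 0, 1) \quad \text{and} \quad
\|y_\theta+t_\theta x\| \leq 1 \text{ for all } \theta.
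\]
Put \(E_n=E_{n-1}+\mathbb{R}x\). Since
\(R_n(y_\theta+t_\theta x)=\theta\), the convex set \(R_n(B_{E_n})\)
contains every vertex of the cube \([-1,1]^n\). As \(R_n\) is a
contraction, this set is the cube. Since \(\dim E_n \leq n\), it
follows that \(R_n\) maps \(E_n\) isometrically onto
\(\ell_\infty^n\).
\end{proof}

\section{Main results} \label{S:4}
We now prove the statements of Section \ref{S:1}.

\begin{proof}[{\bf Proof of Theorem \ref{T:1}}]
We may assume that \(K \neq \emptyset\). List \(K\) without repetition
as a finite or infinite sequence \((e_n^*)\), take \((E_n)\) from
Theorem \ref{T:2}, and let \(E\) be the closure of \(\bigcup_n E_n\).
Put \(J=Y_\perp\). Since \(Y\) is \(w^*\)-closed, \(J^\perp=Y\).

For \(x \in E_n\) and \(z \in J\) we have
\[
\|x\|=\|R_nx\|_\infty=\|R_n(x+z)\|_\infty \leq \|x+z\|.
\]
By continuity, \(\|x\| \leq \|x+z\|\) for all \(x \in E\) and
\(z \in J\). So the sum \(E+J\) is direct and closed, and its
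projection \(Q\) onto \(E\) along \(J\) is contractive.

A functional \(y^*\) which vanishes on \(E+J\) belongs to
\(J^\perp=Y\), so \(y^*=\sum_j a_je_j^*\) with
\(\sum_j |a_j|<\infty\). For each \(n\) choose \(x_n \in B_{E_n}\)
with \(e_j^*(x_n)=\mathrm{sgn}\, a_j\) for \(j \leq n\). Then
\[
0=y^*(x_n) \geq \sum_{j \leq n}|a_j|-\sum_{j>n}|a_j|
\]
for every \(n\), which forces \(y^*=0\). Thus \(E+J=X\). The adjoint
\(Q^*\) is a \(w^*\)-continuous contractive projection on \(X^*\), and
its range is \((\ker Q)^\perp=J^\perp=Y\).
\end{proof}

For the two remaining statements we record what has been proved in
terms of right inverses.

\begin{Cor} \label{C:2}
Let \(X\) be an \(L_1\)-predual and let
\(K \subset \mathrm{ext}(B_{X^*})\) be countable and disjoint from
\(-K\). Let \(T\) be an operator from \(X\) to a Banach space \(Z\)
such that \(T^*\) is an isometry onto \([K]\). Then there is a linear
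isometric embedding \(S \colon Z \to X\) with \(TS=\mathrm{id}_Z\).
\end{Cor}

\begin{proof}
By the closed range theorem, \([K]=(\ker T)^\perp\). So the preceding
proof applies with \(J=\ker T\), and the quotient map takes \(E\)
isometrically onto \(X/J\). The operator \(X/J \to Z\) induced by
\(T\) is a surjective isometry, because its adjoint is one. Take
\(S=(T|E)^{-1}\).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C:1}}]
Define \(T \colon X \to C(K)\) by \((Tx)(e^*)=e^*(x)\). As \(K\) is
countable, \(C(K)^*=\ell_1(K)\). The adjoint \(T^*\) sends the point
mass at \(e^*\) to \(e^*\), so it is an isometry onto \([K]\). With
\(S\) as in Corollary \ref{C:2}, \(ST\) is a contractive projection
onto an isometric copy of \(C(K)\).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:3}}]
Let \((e_m^*)_{m \in M}\) be \(w^*\)-convergent, with limit
\(x_0^*=\sum_j a_je_j^*\). We first find \(N \geq 0\) and a closed
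subspace \(X_0 \subset \ker x_0^*\) such that restriction to \(X_0\)
maps \(W=[e_j^* : j>N]\) isometrically onto \(X_0^*\).

If \(x_0^*=0\), take \(N=0\) and \(X_0=X\). Otherwise fix \(p\) with
\(a_p \neq 0\), and then \(N \geq p\) with
\(\sum_{j>N}|a_j| \leq |a_p|\). Define a projection \(\Pi\) of \(X^*\)
onto \(W\) by
\[
\Pi|W=\mathrm{id}_W, \qquad
\Pi e_p^*=-\frac{1}{a_p}\sum_{j>N}a_je_j^*, \qquad
\Pi e_j^*=0 \quad (j \leq N, \ j \neq p).
\]
Every basis vector is sent into the unit ball, so \(\|\Pi\| \leq 1\).
Also \(\Pi x_0^*=0\). Put \(X_0=(\ker \Pi)_\perp\). Since \(\ker \Pi\)
is finite-dimensional, restriction identifies \(X^*/\ker \Pi\) with
\(X_0^*\). Since \(\Pi\) is contractive, the quotient map takes \(W\)
isometrically onto \(X^*/\ker \Pi\). So \(X_0\) is as required.

Let \(m_1<m_2<\cdots\) be the elements of \(M\) greater than \(N\).
The space \(X_0\) is an \(\ell_1\)-predual, and the functionals
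\(e_{m_n}^*|X_0\) form a \(w^*\)-null subsequence of the unit vector
basis of its dual. Corollary \ref{C:2} thus applies to the operator
\(T \colon X_0 \to c_0\), \(Tx=(e_{m_n}^*(x))_n\), and gives an
isometric right inverse \(S \colon c_0 \to X_0 \subset X\).

The functionals \(u_n^*=(e_{m_{2n}}^*-e_{m_{2n-1}}^*)/2\) are
\(w^*\)-null in \(X^*\). Define a contraction \(U \colon X \to c_0\)
and an isometric embedding \(V \colon c_0 \to X\) by
\[
Ux=(u_n^*(x))_n, \qquad
V(t_1,t_2,\dots)=S(-t_1,t_1,-t_2,t_2,\dots).
\]
Then \(UV=\mathrm{id}_{c_0}\). Hence \(VU\) is a contractive
projection of \(X\) onto \(V(c_0)\), and its adjoint has range
\(U^*(\ell_1)=[u_n^* : n \in \mathbb{N}]\).
\end{proof}

\begin{remark}
Suppose that \(X^*=\ell_1\) and that \(K\) is its whole unit vector
basis. Then \(J=\{0\}\) in the proof of Theorem \ref{T:1}, so
\(\bigcup_n E_n\) is dense in \(X\). This is the final corollary of
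\cite{G}, that is, the structure theorem of \cite{MP} and \cite{Ll}
for \(\ell_1\)-preduals.
\end{remark}

\end{document}
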